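\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Siegel disc boundaries for the semi-standard map]{On the smoothness of Siegel disc boundaries for the semi-standard map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Brjuno number $\alpha=[a_1,a_2,\dots]$, the semi-standard map has a Siegel disc with rotation number $\alpha$, whose linearization extends continuously to the boundary. We determine exactly when this boundary parametrization is smooth. Let $q_k$ be the denominators of the convergents of $\alpha$, and put $b_k=q_k\sum_{j>k}q_j^{-1}\log a_{j+1}$. For every integer $r\geq1$, the parametrization is of class $C^r$ if and only if $\sum_k q_k^{r-1}e^{-2b_k}<\infty$. This answers a question of Tangerman on the existence of $C^\infty$ boundaries, gives explicit rotation numbers for every finite order of smoothness, and disproves Tangerman's conjecture that the boundary is $C^1$ when $\alpha$ is of bounded type.
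\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Definition and overview}
Let $\alpha\in(0,1)$ be irrational and let $\lambda=e^{2\pi i\alpha}$. The \emph{Lindstedt series} of the semi-standard map is the formal power series $u(z)=\sum_{n\geq1}u_nz^n$ which solves
\begin{equation}\label{defn}
\D u(z):=2u(z)-u(\lambda z)-u(\lambda^{-1}z)=ze^{u(z)}.
\end{equation}
We write $v(z)=ze^{u(z)}=\sum_{n\geq 1} v_nz^n$, as well as $D(x)=4\sin^2\pi x$ and $D_n=D(n\alpha)$. Then $v_1=1$ and
\begin{equation}\label{rec}
u_n=\frac{v_n}{D_n},\qquad (n-1)v_n=\sum_{m=1}^{n-1}mu_mv_{n-m},
\end{equation}
so all coefficients are positive. The semi-standard map itself is a complex relative of the standard map. In exponential coordinates it is the automorphism
$$F(Z_1,Z_2)=(Z_1Z_2e^{-Z_1},\,Z_2e^{-Z_1})$$
of $\mathbb C\times\mathbb C^*$, and \eqref{defn} says that $\Gamma(z)=\big(v(z),\lambda e^{u(z)-u(z/\lambda)}\big)$ satisfies $F(\Gamma(z))=\Gamma(\lambda z)$. If the radius of convergence $R=R(\alpha)$ of $u$ is positive, the image of $\{|z|<R\}$ under $\Gamma$ is called the \emph{Siegel disc} with rotation number $\alpha$.

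The map was introduced by Greene and Percival \cite{gp}, and the natural boundary of its invariant curves was studied numerically in \cite{gp,percival}. The size of the Siegel disc is well understood. Write $\alpha=[a_1,a_2,\dots]$, and let $p_k/q_k$ be the convergents. Following work of Marmi \cite{marmi}, Davie proved the next result; for the standard map see Berretti and Gentile \cite{bg}.

\begin{thma}[Davie \cite{davie}]
We have $R(\alpha)>0$ if and only if $\alpha$ is a Brjuno number, that is, $\sum_k q_k^{-1}\log q_{k+1}<\infty$. On the set of Brjuno numbers, $\log R(\alpha)+2\sum_k q_k^{-1}\log q_{k+1}$ is bounded.
\end{thma}

Our subject is the boundary of the disc. Let $\alpha$ be a Brjuno number. For $0<x<R$, equation \eqref{defn} gives $xe^{u(x)}\leq4u(x)$. Hence $R<\infty$ and $\sum u_nR^n<\infty$ (see \cite{tangerman}), so that
$$\gamma(t)=\Gamma(Re^{2\pi it}),\qquad t\in\mathbb R/\mathbb Z,$$
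is a continuous parametrization of the boundary. On the basis of numerical experiments, Tangerman \cite[Conjectures 1 and 2]{tangerman} conjectured that for $\alpha$ of bounded type the map $\gamma$ is of class $C^1$, but fails to be of class $C^p$ for some $1<p<3$. In \cite[Section 4]{tangerman} it is asked what happens for general Brjuno numbers, and whether $C^\infty$ boundaries occur.

The last question has a well-known counterpart in dimension one. Avila, Buff and Ch\'eritat \cite{abc} proved that a quadratic polynomial can have a Siegel disc with $C^\infty$ boundary, and Buff and Ch\'eritat \cite{bc} obtained boundaries which are $C^r$ but not $C^{r+1}$. In those papers the rotation number is found by successive perturbations, and no arithmetic description is given. For the semi-standard map we will describe all the rotation numbers in question.

\subsection{Main results, Part 1: The smoothness of the boundary}
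Throughout the paper $\alpha$ is a fixed Brjuno number, and
\begin{equation}\label{bk}
b_k=q_k\sum_{j=k+1}^\infty\frac{\log a_{j+1}}{q_j}.
\end{equation}

\begin{thm}[Criterion for smoothness]\label{main}
For every real $r\geq1$,
\begin{equation}\label{crit}
\sum_{n=1}^\infty n^ru_nR^n<\infty\qquad\Longleftrightarrow\qquad\sum_{k=1}^\infty q_k^{r-1}e^{-2b_k}<\infty.
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(i)] For an integer $r\geq1$, the map $\gamma$ is of class $C^r$ if and only if $\sum_kq_k^{r-1}e^{-2b_k}<\infty$.
\item[(ii)] The map $\gamma$ is of class $C^\infty$ if and only if $b_k/\log q_k\to\infty$.
\item[(iii)] If $\sum_ke^{-2b_k}=\infty$, then $\gamma$ has unbounded difference quotients at each of the points $j\alpha$, $j\in\mathbb Z$. In particular, it is not Lipschitz on any interval.
\end{itemize}
\end{thm}

\begin{cor}\label{dioph}
Suppose that $\log q_{k+1}<\sqrt{q_k}$ for all large $k$, as is the case for every Diophantine $\alpha$. Then $\gamma$ is not differentiable at any of the points $j\alpha$, $j\in\mathbb Z$.
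\end{cor}

Thus Tangerman's first conjecture fails for every $\alpha$ of bounded type, and the second holds with every $p$. On the other hand, each order of smoothness, including $C^\infty$, occurs for a dense set of explicit rotation numbers; this is Corollary \ref{examples} at the end of the paper. We stress that, as in \cite{tangerman}, smoothness refers to the parametrization $\gamma$. Regularity below the Lipschitz class is not determined here.

\subsection{Main results, Part 2: The size of the coefficients}
Theorem \ref{main} is deduced from three statements on the coefficients. We put
$$T_k=2\sum_{j=k}^\infty\frac{\log q_{j+1}}{q_j}.$$
The letter $C$ and the implied constants in $O(\cdot)$ and $\ll$ may depend on $\alpha$ and $r$, and $k$ is always assumed to be sufficiently large.

\begin{prop}\label{size}
We have
\begin{align}
\log(v_nR^n)&=-nT_k+O(\log^2q_k), && 1\leq n\leq q_k,\label{size1}\\
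\log(u_nR^n)&\leq-nT_{k+1}+C(1+n/q_k)\log^2q_k, && 1\leq n\leq q_{k+1}/2.\label{size2}
\end{align}
\end{prop}

We call $k$ a \emph{jump index} if $\log q_{k+1}\geq\sqrt{q_k}$. At such indices there is an asymptotic formula.

\begin{thm}[Limit along jump indices]\label{limit}
For fixed $m\geq1$, as $k\to\infty$ through jump indices,
$$mq_k\,u_{mq_k}R^{mq_k}=(2+o(1))\,e^{-2mb_k}.$$
\end{thm}

\begin{prop}\label{boot}
If $\sum_nnu_nR^n<\infty$, then $T_k\geq q_k^{-1/4}$ for all large $k$.
\end{prop}

Let us indicate how these results fit together. Proposition \ref{size} determines the coefficients only up to a factor $\exp(O(\log^2q_k))$, which is too crude to decide whether $\gamma$ is $C^1$. Proposition \ref{boot} shows that, if it is, then each large $k$ is of one of two extreme kinds. Either $T_{k+1}$ is so large that the range $q_k/2<n\leq q_{k+1}/2$ is negligible despite this factor, or $k$ is a jump index. In the second case $\alpha$ is so close to $p_k/q_k$ that \eqref{defn} reduces to a differential equation with an explicit solution, and the range contributes about $q_k^{r-1}e^{-2b_k}$.

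Several known techniques enter the proofs. Tree expansions and the counting of small divisors are standard in this subject \cite{bg,davie}. Lemma \ref{perturbed} uses two devices from the work of Aistleitner, Technau and Zafeiropoulos \cite{atz} on Sudler products: the log-concavity of a perturbed sine product between consecutive zeros, and the reflection of such a product. Repeated halving of trees, with a loss of $\exp(O(\log^2n))$, appears in the enumeration of lattice trees \cite{jvr}. The differential equation behind Theorem \ref{limit} is known from the limit at a fixed resonance, see Berretti, Marmi and Sauzin \cite{bms}; we need to let the resonance vary. The moving frame in Lemma \ref{step} is the usual one of KAM theory \cite{lgjv}.

\section{Proofs of the estimates for the coefficients}

We will use that $q_{k+2}\geq2q_k$, that $1/(2q_{k+1})<|q_k\alpha-p_k|<1/q_{k+1}$, and that
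\begin{equation}\label{sep}
\|m\alpha\|>\frac1{2q_k},\qquad D_m\geq\frac4{q_k^2}\qquad(0<m<q_k),
\end{equation}
where $\|x\|$ is the distance from $x$ to the nearest integer. Since $a_{j+1}\leq q_{j+1}\leq2a_{j+1}q_j$,
\begin{equation}\label{bT}
0\leq q_kT_{k+1}-2b_k\ll\frac{q_k\log q_{k+1}}{q_{k+1}}.
\end{equation}
The right-hand side is always $O(\log q_k)$, and it is $o(1)$ along jump indices.

Expanding the exponential in \eqref{defn} gives
\begin{equation}\label{tree}
u_n=\sum_{\mathcal T}\prod_{x\in\mathcal T}\frac1{(\deg x)!\,D_{|x|}}.
\end{equation}
The sum is over plane rooted trees with $n$ vertices, $\deg x$ is the number of children of $x$, and $|x|$ is the number of descendants of $x$, including $x$. Omitting the divisor at the root gives $v_n$. From \eqref{rec}, together with $D_n\leq4$ and $D_{2n}\leq4D_n$, we obtain
\begin{equation}\label{super}
v_{m+n}\geq\frac{v_mv_n}{4(m+n)},\qquad \frac{u_{2n}}8\geq\Big(\frac{u_n}8\Big)^2.
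\end{equation}

In this section we write $q=q_k$. Put $\Delta(x)=\max\{D(x),q^{-2}\}$, and define $\tilde u_n,\tilde v_n$ by \eqref{rec}, or equivalently \eqref{tree}, with $\Delta(n\alpha)$ in place of $D_n$. By \eqref{sep} we have $\tilde v_n=v_n$ for $n\leq q$. We introduce the perturbed sums
$$S_n(x)=\sum_{0=n_0<n_1<\dots<n_l=n}\ \prod_{i=1}^l\tilde v_{n_i-n_{i-1}}\prod_{i=1}^{l-1}\frac1{\Delta(x+n_i\alpha)},\qquad S_n^*=\sup_xS_n(x),$$
where $l\geq1$ is arbitrary, and we set $S_0^*=1$. Iterating $n\tilde v_n=\tilde v_n+\sum_{m<n}m\tilde u_m\tilde v_{n-m}$ shows that $S_n(0)=n\tilde v_n$. The reflection $n_i\mapsto n-n_{l-i}$ gives $S_n(x)=S_n(-x-n\alpha)$. Hence
\begin{equation}\label{refl}
S_n(0)=S_n(-n\alpha)=n\tilde v_n.
\end{equation}

\begin{lemma}\label{perturbed}
For $1\leq n\leq q$ we have $v_n\leq S_n^*\leq65q^8v_n$.
\end{lemma}

\begin{proof}
The lower bound is clear. For a nonempty set $E\subseteq\{1,\dots,n-1\}$ and $m\in E$, put
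$$P_E(x)=\prod_{j\in E}D(x+j\alpha),\qquad P_{E,m}=\prod_{j\in E\setminus\{m\}}D((j-m)\alpha).$$
By \eqref{sep}, the arcs $I_m=\{x:\|x+m\alpha\|\leq1/(8q^2)\}$, $m\in E$, are disjoint. For $x\in I_m$ and $j\in E\setminus\{m\}$ we have $|\sin\pi(x+j\alpha)|\geq(1-\frac1{2q})|\sin\pi(j-m)\alpha|$, so the product of $D(x+j\alpha)$ over these $j$ is at least $P_{E,m}/4$. Therefore $\prod_{j\in E}\Delta(x+j\alpha)\geq P_{E,m}/(4q^2)$ on $I_m$, and $P_E\geq P_{E,m}/(16q^4)$ at the endpoints of $I_m$. On each complementary arc $\log P_E$ is concave, and takes its minimum at an endpoint. Thus for all $x$,
$$\prod_{j\in E}\frac1{\Delta(x+j\alpha)}\leq16q^4\sum_{m\in E}\frac1{P_{E,m}}.$$
We apply this to $E=\{n_1,\dots,n_{l-1}\}$ and cut each chain at $m$. By \eqref{refl} and \eqref{super},
\begin{align*}
S_n(x)&\leq v_n+16q^4\sum_{m=1}^{n-1}S_m(-m\alpha)S_{n-m}(0)\\
&=v_n+16q^4\sum_{m=1}^{n-1}m(n-m)v_mv_{n-m}\leq65q^8v_n.\qedhere
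\end{align*}
\end{proof}

\begin{lemma}\label{split}
For every $n\geq12$ there are integers $0\leq m_1,\dots,m_5\leq3n/4$ with sum $n+1$ such that $S_n^*\leq(nq)^6\prod_{i=1}^5S_{m_i}^*$.
\end{lemma}

\begin{proof}
Cutting a chain at the step which crosses $n/2$, we find
\begin{equation}\label{cut1}
S_n^*\leq n^2q^4\max\{S_i^*\,\tilde v_h\,S_j^*:\ i+h+j=n,\ h\geq1,\ 0\leq i,j\leq n/2\}.
\end{equation}
In a tree with $h$ vertices, those with $|x|>h/2$ form a path starting at the root. Let $m$ be the value of $|x|$ at its last vertex. The subtrees at the children of that vertex have total weight
$$c_m=[z^{m-1}]\exp\Big(\sum_{j\leq h/2}\tilde u_jz^j\Big),$$
where $[z^n]$ denotes the coefficient of $z^n$. If $m<h$, the rest of the tree has total weight $S_{h-m}(m\alpha)/\Delta(m\alpha)$ in $\tilde v_h$. Indeed, at a vertex with $d$ children off the path there are $d+1$ positions for the child on the path, and $(d+1)/(d+1)!=1/d!$. Hence $\tilde v_h\leq q^2\sum_{h/2<m\leq h}c_mS^*_{h-m}$.

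A multiset of positive integers not exceeding $h/2$, with sum less than $h$, can be divided into two parts with sums at most $2h/3$. To see this, take an element of size at least $h/3$ if there is one, and otherwise collect elements until their sum reaches $h/3$ or none are left. Since $1/(i+j)!\leq1/(i!j!)$ and $[z^i]e^{\tilde u}=\tilde v_{i+1}$, we get $c_m\leq\sum\tilde v_{i+1}\tilde v_{j+1}$, summed over $i+j=m-1$ with $0\leq i,j\leq2h/3$. Consequently
$$\tilde v_h\leq h^2q^2\,S^*_{i+1}S^*_{j+1}S^*_{h-m}$$
for some such $m,i,j$. We insert this into \eqref{cut1}, and note that $2n/3+1\leq3n/4$.
\end{proof}

We refer to the nonzero $m_i$ as the \emph{pieces} of $n$. There are at least two of them, and the largest is at least $n/5$.

\begin{proof}[Proof of Proposition \ref{size}]
Put
$$f_k=\max_{1\leq n\leq q}\frac1n\log\frac{v_n}{4q},\qquad d(n)=nf_k-\log\frac{v_n}{4q}\quad(1\leq n\leq q).$$
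Since $4^{1-n}\leq v_n\ll R^{-n}$, the sequence $f_k$ is bounded. The function $d$ is nonnegative, and it is subadditive by \eqref{super}. It vanishes at some integer and at its multiples, hence somewhere in $(q/2,q]$. By Lemmas \ref{perturbed} and \ref{split} there is $\ell=C\log q$ such that for $12\leq n\leq q$,
\begin{equation}\label{pieces}
\sum_{m_i>0}d(m_i)\leq d(n)+\ell.
\end{equation}

\noindent\textit{Claim:} For every integer $12\leq L\leq q$ there is $m\in[L/5,L]$ with $d(m)\leq11\ell$.

\noindent\textit{Proof of Claim:} Suppose not. If $L<n\leq\min\{16L,q\}$, passing to the largest piece at most ten times leads into $[L/5,L]$, so $d(n)\geq\ell$ by \eqref{pieces}. If $16L<n\leq q$, at least two pieces exceed $L$, so by induction $d(n)\geq2\ell-\ell$. Thus $d$ has no zero in $[L/5,q]$, a contradiction.

By the Claim and the greedy algorithm, each $n\leq q$ is a sum of $O(\log q)$ integers $m$ with $d(m)\leq11\ell$ and of at most eleven ones. As $d(1)\ll\log q$, subadditivity gives
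\begin{equation}\label{quasi}
\log v_n=nf_k+O(\log^2q),\qquad1\leq n\leq q.
\end{equation}

Next let $g(n)=\log S_n^*-nf_k$. Lemma \ref{perturbed} gives $g(n)\leq C\log q$ for $n\leq q$. For $n>q$, Lemma \ref{split} then gives $g(n)\leq C\log n+\sum_{m_i>q}g(m_i)$. We iterate this inequality until no piece exceeds $q$. For $x\geq q$, none of the integers encountered in $(x,4x/3]$ descends from another. Since $\sum_{m_i>0}(m_i-1)\leq n-1$ at each splitting, there are at most $n/(x-1)$ of them. Summing over $x=(4/3)^jq$, $j\geq0$, we get $g(n)\leq Cnq^{-1}\log q$. Hence
\begin{equation}\label{trunc}
\log\tilde v_n\leq nf_k+C(1+n/q)\log q,\qquad n\geq1.
\end{equation}

If $m\leq q_{k+1}/2$ and $q\nmid m$, then $\|m\alpha\|\geq1/q-m/(qq_{k+1})\geq1/(2q)$, and so $\Delta(m\alpha)=D_m$. For the other $m\leq q_{k+1}/2$ we have $\Delta(m\alpha)\leq q_{k+1}^2D_m$. A tree with $n$ vertices has at most $n/q$ vertices $x$ for which $q$ divides $|x|$. Indeed, if we detach all these vertices from their parents, each becomes the root of a component whose size is a positive multiple of $q$. Thus \eqref{tree} and \eqref{trunc} give
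\begin{equation}\label{upper}
\log u_n\leq n\Big(f_k+\frac{2\log q_{k+1}}q\Big)+C(1+n/q)\log q,\qquad n\leq q_{k+1}/2.
\end{equation}

We now show that
\begin{equation}\label{fk}
f_{k+1}=f_k+\frac{2\log q_{k+1}}q+O\Big(\frac{\log^2q}q\Big).
\end{equation}
For the upper bound, take $n=\lfloor q_{k+1}/2\rfloor$ in \eqref{upper} and use \eqref{quasi} at the index $k+1$. For the lower bound, choose $n=2^jq\in[q_{k+1}/2,q_{k+1})$. By \eqref{super} and \eqref{sep},
$$f_{k+1}\geq\frac1n\log\frac{u_n}{q_{k+1}^3}\geq\frac1q\log\frac{u_q}8-\frac{6\log q_{k+1}}{q_{k+1}},$$
and it remains to use $u_q\geq v_qq_{k+1}^2/(4\pi^2)$ and \eqref{quasi}.

By \eqref{fk} the sequence $f_k$ converges. Its limit is $-\log R$, as we see from \eqref{quasi} with $n=q$ and from \eqref{upper} with $n>q/2$. Summing \eqref{fk} gives $f_k+\log R=-T_k+O(q^{-1}\log^2q)$, so \eqref{quasi} and \eqref{upper} become \eqref{size1} and \eqref{size2}. In the same way \eqref{trunc} becomes
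\begin{equation}\label{size3}
\log(\tilde v_nR^n)\leq-nT_k+C(1+n/q)\log^2q,\qquad n\geq1,
\end{equation}
which we record for later use.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $k$ be a jump index, and put
$$\delta=|q\alpha-p_k|,\qquad M=\lceil\log^3q_{k+1}\rceil,\qquad N=Mq.$$
Then $\delta\leq e^{-\sqrt q}$ and $N\ll\log^5q_{k+1}$, so that $N^4\delta=o(1)$. Define $\hat u$ like $u$, but with the divisors
$$\hat D_n=D(np_k/q)\quad(q\nmid n),\qquad\hat D_{mq}=(2\pi m\delta)^2.$$
For $n\leq N$ we have $D_n/\hat D_n=1+O(N\delta)$. By \eqref{tree}, $u_n=(1+o(1))\hat u_n$ uniformly for $n\leq N$.

Let $U$ and $V=ze^U$ be the series defined by $U_n=V_n/\hat D_n$ for $q\nmid n$ and $U_n=0$ for $q\mid n$. Comparing trees again, we have $U_n\leq2u_n$ for $n<q$, $V_q=(1+o(1))v_q$, and $V_n\leq2\tilde v_n$ for $n\leq N$. From \eqref{size1} and \eqref{size3} it follows that
\begin{equation}\label{harm}
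V_{jq}\leq V_q^j\,e^{Cj\log^2q},\qquad1\leq j\leq M.
\end{equation}

Let $y/q$ be the part of $\hat u$ whose exponents are divisible by $q$. The substitution $z\mapsto ze^{y/q}$ preserves the residue classes of exponents modulo $q$, and for $q\nmid n$ the divisor $\hat D_n$ depends only on the class of $n$. Hence $\hat u-y/q$ and $U(ze^{y/q})$ satisfy the same recursion, and
\begin{equation}\label{factor}
\hat u=y/q+U(ze^{y/q}),\qquad ze^{\hat u}=V(ze^{y/q}).
\end{equation}
Put $\kappa=qV_q/(8\pi^2\delta^2)$, and write $y=\sum_{m\geq1}y_mw^m$ with $w=\kappa z^q$. The equations for the exponents divisible by $q$ now read
\begin{equation}\label{ode}
m^2y_m=[w^m]\sum_{j\geq1}c_j(we^y)^j,\qquad c_j=2\,\frac{V_{jq}}{V_q^j}\Big(\frac{8\pi^2\delta^2}q\Big)^{j-1}.
\end{equation}
Here $c_1=2$, and $0\leq c_j\leq\delta^{j-1}$ for $2\leq j\leq M$ by \eqref{harm}.

If only the term $j=1$ is kept, the solution of \eqref{ode} is $-2\log(1-w)$. By positivity, $y_m\geq2/m$. In the other direction let $\mu=1+M^{-2}$ and $y^*=-2\log(1-\mu w)$. Then $[w^m]we^{y^*}=m\mu^{m-1}$ and $[w^m](we^{y^*})^j\leq m^{2j-1}\mu^{m-1}$. For $m\leq M$, the right-hand side of \eqref{ode} evaluated at $y^*$ is therefore at most
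$$m\mu^{m-1}\Big(2+\sum_{j\geq2}(\delta M^2)^{j-1}\Big)\leq2m\mu^m=m^2y^*_m.$$
By induction,
\begin{equation}\label{ym}
2/m\leq y_m\leq2\mu^m/m,\qquad 1\leq m\leq M.
\end{equation}
Thus $mq\,u_{mq}=(2+o(1))\kappa^m$ uniformly for $m\leq M$. We take $m=M$ and compare with \eqref{size1} at the index $k+1$. This gives $M\log(\kappa R^q)=-NT_{k+1}+O(\log^2q_{k+1})$, and by \eqref{bT},
\begin{equation}\label{kappa}
\kappa R^q=e^{-2b_k+o(1)}.
\end{equation}
The theorem follows.
\end{proof}

The same decomposition bounds the whole block of coefficients belonging to a jump index.

\begin{lemma}\label{block}
Let $r\geq1$, and let $k$ be a jump index with $b_k\geq2$. Then
$$\sum_{q_k/2<n\leq q_{k+1}/2}n^ru_nR^n\ll\frac1{q_k}+q_k^{r-1}e^{-2b_k}\Big(1+\sum_{n\leq q_k/2}nu_nR^n\Big).$$
\end{lemma}

\begin{proof}
We keep the notation of the last proof. For $n>N$ we have $nT_{k+1}\geq2Mb_k\geq\log^3q_{k+1}$. By \eqref{size1} and \eqref{sep} at the index $k+1$, these $n$ contribute $O(1/q)$.

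For $n\leq N$ we may replace $u$ by $\hat u=y/q+\sum_jU_jz^je^{jy/q}$. Put $\beta=\kappa R^q$, so that $\beta\leq1/8$ by \eqref{kappa}. By \eqref{ym}, the term $y/q$ contributes $O(q^{r-1}\beta)$, and for $m\leq M$,
$$[w^m]e^{jy/q}\leq2^m[w^m](1-w)^{-2j/q}.$$
If $j\leq q/2$, only $m\geq1$ is relevant, and the right-hand side is at most $2^m\cdot2j/q$. These $j$ contribute
$$\ll\sum_{j\leq q/2}U_jR^j\,\frac jq\sum_{m\geq1}(mq)^r(2\beta)^m\ll q^{r-1}\beta\sum_{j\leq q/2}ju_jR^j.$$
For every $j$ the right-hand side is at most $4^m4^{j/q}$, as one sees by putting $w=1/2$. If $q/2<j\leq N$, then $U_j\leq 2q^2\tilde v_j$, and \eqref{size3} with $T_k\geq2/\sqrt q$ gives $U_jR^j\leq e^{-j/\sqrt q}$. These $j$ contribute $\ll\sum_{j>q/2}j^r4^{j/q}e^{-j/\sqrt q}\ll1/q$.
\end{proof}

\section{Proofs of the results on the smoothness of the boundary}

We begin with Proposition \ref{boot}. For $\tau>0$, let $u^\tau$ be defined like $u$ with the divisors $D_n+\tau^2$, and let $R_\tau$ be its radius of convergence. Proposition \ref{size} bounds $R_\tau/R$ from above in terms of $T_k$. We will show that if $\gamma$ is $C^1$, then $R_\tau$ can approach $R$ only very slowly as $\tau\to0$.

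Let $\A$ be the algebra of functions which are continuous on the closed unit disc and holomorphic inside. From now on $\|\cdot\|$ is the supremum norm. We write
$$f^\pm(z)=f(\lambda^{\pm1}z),\qquad\nabla f=(f^+-f)/\tau,\qquad\|f\|_\tau=\|f\|+\|\nabla f\|.$$

\begin{lemma}\label{linear}
Let $K$ be a fixed $2\times2$ matrix over $\A$ such that $K(0)$ has the eigenvalues $\pm1$. For small $\tau$ the operator $L=\nabla-K$ is invertible on $\A^2$, and $\|L^{-1}f\|_\tau\ll\|f\|$ uniformly in $\tau$. If $f$ is fixed and $f(0)=0$, then $\|L^{-1}f\|\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Since $f\mapsto f^+$ is an invertible isometry, the operators $\nabla\pm1$ have inverses of norm at most $1$ for $\tau<1$. Diagonalizing $K(0)$, we get the first assertion for $L_0=\nabla-K(0)$.

Every polynomial vanishing at $0$ has the form $h^+-h$ with a polynomial $h$. Given $\ve>0$, we can thus choose a polynomial matrix $H$ with $\|H^+-H-K+K(0)\|\leq\ve$. Then
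$$L(I+\tau H)X-L_0X=\tau H^+\nabla X+(H^+-H-K+K(0))X-\tau KHX,$$
which has norm $O(\ve\|X\|_\tau)$ for small $\tau$. Fixing $\ve$ small enough, we get the first assertion for $L$. If $f(0)=0$, choose $h$ with $\|f-h^++h\|\leq\ve$. As $L(\tau h)=h^+-h-\tau Kh$, we have $\limsup_{\tau\to0}\|L^{-1}f\|\ll\ve$ for every $\ve>0$.
\end{proof}

Until the end of the proof of Proposition \ref{boot} we assume that $\sum nu_nR^n<\infty$. Put
$$\bar u(z)=u(Rz),\qquad\bar v(z)=v(Rz),\qquad\phi(z)=1+z\bar u'(z)=\sum_{n\geq0}\phi_nz^n.$$
These functions lie in $\A$, and differentiating \eqref{defn} gives $\D\phi=\bar v\phi$. Define a formal power series $W_\tau(s)=s+\sum_{n\geq1}w_{\tau,n}(s)z^n$ by
\begin{equation}\label{W}
\D W+\tau^2(W-s)=\bar v\,(e^W-1).
\end{equation}
(For $\tau=0$ the solution would be $s+\bar u(e^sz)-\bar u(z)$.)

Let $g=\sum_n v_nR^nz^n/(D_n+\tau^2)$. Then $\bar u-g$ has nonnegative coefficients, and $h=W_\tau(s)-s+g$ solves
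$$(\D+\tau^2)h=Re^sz\,e^{\bar u-g}e^h.$$
Hence $h$ has nonnegative coefficients as a series in $z$ and $e^s$, and for real $s$ it dominates $u^\tau(Re^sz)$ coefficientwise. Since $W_\tau(0)=0$, we obtain the first two of the following properties.
\begin{itemize}
\item[(a)] Each $w_{\tau,n}(s)$ is a nonnegative linear combination of $e^{js}-1$, $1\leq j\leq n$.
\item[(b)] If $s>0$ and $\sum_nw_{\tau,n}(s)<\infty$, then $R_\tau\geq Re^s$.
\item[(c)] We have $w'_{\tau,n}(0)\leq\phi_n$, and $w'_{\tau,n}(s)\to\phi_n$ as $(\tau,s)\to(0,0)$, for fixed $n$.
\end{itemize}
For (c), compare $(D_n+\tau^2)w'_{\tau,n}(0)=[z^n]\bar vW'_\tau(0)$ with $D_n\phi_n=[z^n]\bar v\phi$, and note that the recursion depends continuously on $\tau\geq0$ and $s$. Here and below, primes denote derivatives in $s$.

The next lemma converts an approximate family of solutions into a bound for $W_\tau$. We put $\Lambda=16^{10}$.

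\begin{lemma}\label{step}
There are $\eta,C_0>0$ with the following property. Let $0<\tau,\rho\leq\eta$ and $c\in\{0,\Lambda^2\}$. Let $P:\{|s|<\rho\}\to\A$ be holomorphic with $P(0)=0$, and put $E=\D P-\bar v(e^P-1)$. Suppose that for $|s|<\rho$,
$$\|P'(s)-\phi\|\leq\eta,\qquad\|E(s)-c\tau^2(1-\phi)s\|\leq\Lambda^2\eta\tau^2\rho.$$
Then $\sum_nw_{\tau,n}(\rho/4)\leq C_0\rho$.
\end{lemma}

\begin{proof}
All implied constants in this proof are independent of $\eta,\tau,\rho$ and $P$, provided $\eta$ is small. Put $s_0=\rho/4$. It suffices to find a solution $W\in\A$ of \eqref{W} with $s=s_0$ and $\|W\|\ll\rho$. Indeed, \eqref{W} forces its constant term to be $s_0$, so its other Taylor coefficients are the nonnegative numbers $w_{\tau,n}(s_0)$.

For $Y=(Y_1,Y_2)$ let $G(Y)=(2Y_1-Y_2-\bar v(e^{Y_1}-1),\,Y_1)$, and let $e_1=(1,0)$. Then $W=Y_1$ solves \eqref{W} if
$$\mathcal R:=Y^+-G(Y)-\tau^2(Y_1-s_0)e_1=0.$$
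The Jacobian matrix $dG$ has determinant $1$. Put $A=dG(0)$ and $\Phi=(\phi,\phi^-)$, so that $A\Phi=\Phi^+$. If $\Phi$ vanished at a point of the closed disc, it would vanish on the circle through that point. This is impossible since $\phi(0)=1$. The maximal ideals of $\A$ correspond to points of the closed disc, so there is $\Psi\in\A^2$ with $\det(\Phi,\Psi)=1$. Put $\theta=\det(A\Psi,\Psi^+)$. At $z=0$ we have $\Phi=(1,1)$ and $A\Psi=\Psi-\Phi$, so $\theta(0)=-1$.

Let $Q(s)=(P(s),P(s)^-)$ and $\nu(s)=\Psi/\det(Q'(s),\Psi)$. Then
\begin{equation}\label{frame}
\det(Q',\nu)=1,\qquad G(Q)=Q^++Ee_1,\qquad BQ'=(Q')^++E'e_1,
\end{equation}
where $B=dG(Q)=A+O(\rho)$. By the hypotheses and Cauchy's estimates, for $|s|\leq\rho/2$,
$$Q'=\Phi+O(\eta),\qquad\nu=\Psi+O(\eta),\qquad Q'',\ \nu'=O(\eta/\rho),\qquad E'=O(\tau^2).$$

We look for $Y$ in the form $Y=Q(\xi)+\tau\zeta\,\nu(\xi)$, where $X=(\xi,\zeta)\in\A^2$ satisfies $\|\xi\|\leq\rho/2$ and $\|X\|_\tau\ll\rho$. In the following formulas all functions of $s$ are evaluated at $s=\xi(z)$, and the superscript $+$ on $Q,Q',\nu$ does not act on this argument. Since $\xi^+=\xi+\tau\nabla\xi$, Taylor's formula gives
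\begin{align*}
Y^+&=Q^++\tau(\nabla\xi)(Q')^++\tau\zeta^+\nu^++O(\eta\tau^2\rho),\\
G(Y)&=Q^++Ee_1+\tau\zeta B\nu+O(\tau^2\rho^2),\\
Y_1&=\phi\xi+O(\eta\rho).
\end{align*}
Hence, with $\chi=\phi+c(1-\phi)$,
$$\mathcal R=\tau(\nabla\xi)(Q')^++\tau\zeta^+\nu^+-\tau\zeta B\nu-\tau^2(\chi\xi-s_0)e_1+O(\eta\tau^2\rho).$$
The equation $\mathcal R=0$ is equivalent to the vanishing of
$$\mathcal N(X)=\big(\tau^{-1}\det(\mathcal R,\nu^+),\ \tau^{-2}\det((Q')^+,\mathcal R)\big).$$
By \eqref{frame} and $\det B=1$ we have $\det((Q')^+,B\nu)=1+O(\tau^2)$. Also $\det(B\nu,\nu^+)=\theta+O(\eta)$ and $\det((Q')^+,e_1)=-\phi+O(\eta)$. It follows that
\begin{equation}\label{N}
\mathcal N(X)=LX-(0,s_0\phi)+O(\eta\rho),\qquad L=\nabla-\begin{pmatrix}0&\theta\\-\phi\chi&0\end{pmatrix}.
\end{equation}

Since $\theta(0)=-1$ and $\phi(0)=\chi(0)=1$, Lemma \ref{linear} applies for both values of $c$. The vector
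$$X_0=L^{-1}(0,s_0\phi)=(s_0,0)+s_0L^{-1}(0,\phi-\phi\chi)$$
satisfies $\|X_0\|_\tau\ll\rho$, and $\|X_0-(s_0,0)\|\leq\rho/8$ if $\eta$ is small. Thus \eqref{N} holds on the ball $\|X-X_0\|_\tau<\rho/8$. The map $X\mapsto X-L^{-1}\mathcal N(X)$ is holomorphic on this ball, and sends it into the concentric ball of radius $O(\eta\rho)$. For small $\eta$, Cauchy's estimate shows that it is a contraction of the closed ball of radius $\rho/16$. Its fixed point gives the required solution $W=Y_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Choose $n_0$ so large that $\ve=\sum_{n>n_0}\phi_n$ satisfies $\ve\leq\eta/4$ and $\sqrt{8C_0\ve}\leq\eta/4$. By (c), there is $0<\tau_0\leq\eta$ such that
$$\sum_{1\leq n\leq n_0}|w'_{\tau,n}(s)-\phi_n|\leq\eta/2\qquad\text{whenever }\tau,|s|\leq\tau_0.$$
Put $J_\tau(s)=\sum_{n>n_0}w'_{\tau,n}(s)$. We call a pair $(\tau,\rho)\in(0,\tau_0]^2$ \emph{good} if $J_\tau(\rho)\leq\eta/4$.

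Suppose that the conclusion of Lemma \ref{step} holds for some $(\tau,\rho)\in(0,\tau_0]^2$. By (a) the function $J_\tau$ is increasing, so $J_\tau(\rho/8)\leq8C_0$. By (a), (c) and the Cauchy--Schwarz inequality,
$$J_\tau(\rho/16)\leq\sqrt{J_\tau(0)J_\tau(\rho/8)}\leq\sqrt{8C_0\ve}\leq\eta/4.$$
Thus $(\tau,\rho/16)$ is good.

First apply Lemma \ref{step} with $\tau=\tau_0$, $c=0$ and $P(s)=s\phi$. Here $E=O(\rho^2)$, so the hypotheses hold for sufficiently small $\rho$, and we obtain a good pair $(\tau_0,\rho_0)$.

Now let $(\tau,\rho)$ be any good pair. Then $P=W_\tau$ is a holomorphic map from $\{|s|<\rho\}$ to $\A$, with $\|P'-\phi\|\leq\eta/2+\eta/4+\ve\leq\eta$. By \eqref{W} we have $E=\tau^2(s-P)$, so $\|E-\tau^2(1-\phi)s\|\leq\eta\tau^2\rho$. Lemma \ref{step} therefore applies with $\tau/\Lambda$ in place of $\tau$ and with $c=\Lambda^2$. Hence $(\tau/\Lambda,\rho/16)$ is good.

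It follows that all pairs $(\Lambda^{-j}\tau_0,16^{-j}\rho_0)$ are good. Since $R_\tau$ is nondecreasing in $\tau$, property (b) gives
\begin{equation}\label{slow}
\log(R_\tau/R)\gg\tau^{1/10},\qquad0<\tau\leq\tau_0.
\end{equation}

On the other hand $D_{2n}+\tau^2\leq4(D_n+\tau^2)$, so the second inequality in \eqref{super} also holds for $u^\tau$. Iterating it, we get $u_n^\tau R_\tau^n\leq8$ for all $n$. Take $\tau=q_k^{-2}$ and $n=q_k-1$. By \eqref{sep} and \eqref{tree} we have $u_n^\tau\geq u_n/2\geq v_n/8$. Now \eqref{slow} and \eqref{size1} yield
$$q_k^{-1/5}\ll\log(R_\tau/R)\leq T_k+O(q_k^{-1}\log^2q_k),$$
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that either side of \eqref{crit} implies
\begin{equation}\label{sparse}
T_k\geq q_k^{-1/4}\qquad\text{for all large }k.
\end{equation}
For the left-hand side this is Proposition \ref{boot}. The right-hand side implies $b_k\to\infty$. Put $\sigma_k=\sum_{j\geq k}q_j^{-1}\log a_{j+1}$, so that $b_k=q_k\sigma_{k+1}$. If $b_k\geq5$, then
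$$\sigma_k=\sigma_{k+1}\Big(1+\frac{\log a_{k+1}}{b_k}\Big)\leq\sigma_{k+1}\Big(\frac{q_{k+1}}{q_k}\Big)^{1/5}.$$
Thus $q_k^{1/5}\sigma_k$ is eventually positive and nondecreasing, and \eqref{sparse} follows from $T_k\geq2\sigma_k$.

We may therefore assume \eqref{sparse}. If $k$ is not a jump index, then $T_{k+1}\geq T_k-2q_k^{-1/2}\geq q_k^{-1/4}/2$. By \eqref{bT} and \eqref{size2}, such $k$ satisfy
\begin{equation}\label{negl}
q_k^{r-1}e^{-2b_k}\ll\frac1{q_k},\qquad\sum_{q_k/2<n\leq q_{k+1}/2}n^ru_nR^n\leq\sum_{n>q_k/2}n^re^{-n/\sqrt{q_k}}\ll\frac1{q_k}.
\end{equation}
At jump indices, Theorem \ref{limit} gives $q_k^{r-1}e^{-2b_k}\ll q_k^ru_{q_k}R^{q_k}$. Since $\sum1/q_k<\infty$, the left-hand side of \eqref{crit} implies the right-hand side.

Conversely, assume the right-hand side, and put $\Sigma_k=1+\sum_{n\leq q_k/2}n^ru_nR^n$. By \eqref{negl} and Lemma \ref{block},
$$\Sigma_{k+1}\leq\big(1+Cq_k^{-1}+Cq_k^{r-1}e^{-2b_k}\big)\Sigma_k$$
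for all large $k$. Hence $\Sigma_k$ is bounded, and \eqref{crit} is proved.

Let $f(t)=u(Re^{2\pi it})-u(R)$. Up to an affine function, $f$ is a continuous logarithm of the first coordinate of $\gamma$. Together with the formula for $\Gamma$, this shows that $\gamma$ is $C^r$ if and only if $f$ is. If $\sum n^ru_nR^n<\infty$, then $f$ is $C^r$. If $f$ is $C^r$, the Abel means of $f^{(r)}$ at $0$ are bounded, and $\sum n^ru_nR^n<\infty$ by positivity. This proves (i). Part (ii) follows from (i) and $\sum1/q_k<\infty$.

For (iii), suppose that $\gamma$ has bounded difference quotients at $j\alpha$. Since $\gamma(t)=F^{-j}(\gamma(t+j\alpha))$, the same is true at $0$, and $|f(t)|\ll|t|$ for $|t|\leq1/2$. The Poisson kernel $\mathcal P_x(t)=\sum_{n\in\mathbb Z}x^{|n|}e^{2\pi int}$ is positive and decreasing in $|t|$ on this interval. Uniformly in $0<x<1$ we obtain
$$2\pi\sum_{n\geq1}nu_nR^nx^n=\Big|\int_{-1/2}^{1/2}f(t)\mathcal P_x'(t)\,dt\Big|\ll-\int_{-1/2}^{1/2}t\,\mathcal P_x'(t)\,dt\leq1.$$
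By \eqref{crit} with $r=1$, the series $\sum e^{-2b_k}$ converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dioph}]
The hypothesis gives $T_k\ll q_k^{-1/2}$. Thus \eqref{sparse} fails, both series in \eqref{crit} diverge for $r=1$, and Theorem \ref{main}(iii) applies.
\end{proof}

Our arguments leave open what happens below the Lipschitz class, and we mention two problems.

\begin{quest}
Is $\gamma$ H\"older continuous when $\alpha$ is of bounded type?
\end{quest}

\begin{quest}
For which $\alpha$ does $\gamma$ have finite length?
\end{quest}

Finally, we give the examples mentioned in the introduction.

\begin{cor}\label{examples}
Suppose that the partial quotients of $\alpha$ satisfy
$$a_{k+2}=\big\lceil q_k^{\,c_kq_{k+1}/q_k}\big\rceil\qquad\text{for all large }k.$$
If $c_k=(2r-1)/4$ for an integer $r\geq1$, then $\gamma$ is of class $C^r$ but not $C^{r+1}$. If $c_k=\log q_k$, then $\gamma$ is of class $C^\infty$. In each case these $\alpha$ are Brjuno numbers, and they are dense in $(0,1)$.
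\end{cor}

\begin{proof}
We have $q_{k+1}^{-1}\log a_{k+2}=c_kq_k^{-1}\log q_k+O(q_{k+1}^{-1})$. So $\alpha$ is a Brjuno number and $b_k\geq c_k\log q_k$, which settles the case $c_k=\log q_k$. If $c_k=(2r-1)/4$, then $a_k\to\infty$, and hence
$$b_k=c_k\log q_k+O\Big(\frac{q_k\log q_{k+1}}{q_{k+1}}\Big)=(c_k+o(1))\log q_k.$$
Thus $e^{-2b_k}=q_k^{1/2-r+o(1)}$, and Theorem \ref{main}(i) applies. Density holds because any finite number of initial partial quotients may be prescribed.
\end{proof}

\end{document}
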